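\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{lmodern}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks

\begin{document}

\title[The Persistence Equilibrium of a Biofilm Model]{A Short Proof of Uniqueness and Stability of the Persistence Equilibrium in a Biofilm Reactor Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A reactor model with suspended bacteria, a one-dimensional biofilm, and growth inhibition by a reaction product is considered. Nik and Walker proved, under explicit conditions on the parameters, that it has a unique nontrivial equilibrium, that solutions persist uniformly, and that the equilibrium is locally and globally asymptotically stable. Short and self-contained proofs of all these statements are given, under weaker assumptions. The equilibrium is obtained as the zero of a strictly decreasing scalar function, and its local stability is reduced to the inequality between the arithmetic and geometric means. No use is made of shooting, abstract persistence theory, or the Li--Muldowney theorem.
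\end{abstract}

\keywords{Biofilm, comparison principle, uniform persistence, global stability}
\subjclass[2020]{37N25, 92D25, 34D23}
\maketitle

\section{Introduction}

Bacteria in a stirred reactor live partly in suspension and partly in a biofilm on the wall, and they pass from one state to the other by attachment and detachment. Suspended cells grow at the bulk concentrations, whereas attached cells are supplied by diffusion through the film. Ma\v{s}i\'c and Eberl~\cite{ME12} modeled this situation for a single substrate. Gaebler, Hughes, and Eberl~\cite{GHE21} added a reaction product that inhibits growth.\\

We study the latter model in the form given in~\cite{NW}. The concentrations $c_1(t,z)$ of the substrate and $c_2(t,z)$ of the product in a film of thickness $h(t)$ solve
\begin{subequations}\label{C}
\begin{align}
&\kappa_1\partial_z^2c_1=r(c_1,c_2)=-\kappa_2\partial_z^2c_2\,,\qquad 0<z<h(t)\,,\label{Ca}\\
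&\partial_zc_i(t,0)=0\,,\qquad c_i\big(t,h(t)\big)=S_i(t)\,,\qquad i=1,2\,.\label{Cb}
\end{align}
The thickness $h$, the bulk concentrations $S_1,S_2$, and the suspended biomass $Q$ obey
\begin{align}
h'&=k_1\int_0^h r(c_1,c_2)\,\rd z-bh+\frac{\alpha}{\beta}Q-d(h)h\,,\label{Ch}\\
S_1'&=D(S^*-S_1)-r(S_1,S_2)Q-\beta\int_0^h r(c_1,c_2)\,\rd z\,,\label{CS1}\\
S_2'&=-DS_2+r(S_1,S_2)Q+\beta\int_0^h r(c_1,c_2)\,\rd z\,,\label{CS2}\\
Q'&=\big(k_1r(S_1,S_2)-k_2-\alpha\big)Q+\beta d(h)h\,,\label{CQ}
\end{align}
\end{subequations}
with initial value $(h^0,S_1^0,S_2^0,Q^0)\in\R_+^4$, where $\R_+=[0,\infty)$. Here $r$ is the growth function, $d$ is the detachment rate, and all constants are positive. The state $(h,S_1,S_2,Q)=(0,S^*,0,0)$ is the washout equilibrium. Any other equilibrium in $\R_+^4$ is called a persistence equilibrium.\\

Simulations led to the conjecture in~\cite{GHE21} that there is a unique and stable persistence equilibrium when washout is unstable. Nik and Walker~\cite{NW} confirmed this under explicit conditions. They obtain existence and uniqueness \cite[Theorem~4.1]{NW} from a two-parameter shooting argument in seven lemmas, which develops the method of~\cite{GW,NW26}. For local stability \cite[Theorem~5.1]{NW} they expand a Routh--Hurwitz determinant term by term. Their proofs of uniform persistence and global stability \cite[Theorems~6.1 and~7.1]{NW} rest on persistence theory~\cite{ST11}, on the theorem of Li and Muldowney~\cite{LM96}, which depends on Pugh's closing lemma, and on the theory of asymptotically autonomous systems~\cite{Th92}.

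Our aim is to prove these four theorems by short, direct arguments. Eliminating $Q$ and the concentrations leaves one scalar equation for the stationary thickness. For the model without product, this reduction was used in \cite[Theorem~4.2]{NW26} to prove existence, while uniqueness was obtained there by shooting. The main observation below is that the scalar equation is \emph{strictly monotone}: a thicker film has a lower mean growth rate, and it also leaves less substrate in the bulk. This gives existence, uniqueness, and the exact threshold at once. In the Routh--Hurwitz condition we find that only one term needs an estimate. Uniform persistence follows from a logistic differential inequality. For global stability we keep the area estimate of~\cite{NW} and conclude with a Taylor expansion and connectedness, following an idea of Borg~\cite{Borg} and of Hartman and Olech~\cite{HO62}.\\

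Section~\ref{Sec2} treats the boundary value problem and reduces~\eqref{C} to an ordinary differential equation. Section~\ref{Sec3} contains existence and uniqueness, Section~\ref{Sec4} local stability, Section~\ref{Sec5} uniform persistence, and Section~\ref{Sec6} global stability. The hypotheses are compared with those of~\cite{NW} after each theorem. We use no result of the papers cited above. Beyond basic facts on differential equations, our tools are Schauder's theorem, the implicit function theorem, and linearized stability with the Routh--Hurwitz criterion for cubics.\\

Our standing assumptions are
\begin{subequations}\label{GA}
\begin{align}
&r\in{\rm C}^1(\R_+^2,\R_+)\,,\qquad r(0,\cdot)=0\,,\qquad \partial_2r<0<\partial_1r\ \text{ on }(0,\infty)^2\,,\\
&d\in{\rm C}^1(\R_+,\R_+)\,,\qquad d'\ge0\,,\qquad d>0\ \text{ on }(0,\infty)\,.
\end{align}
\end{subequations}
They are those of~\cite{NW} without the condition $\kappa_2>\kappa_1$, and they imply that $r>0$ on $(0,\infty)\times\R_+$. The growth rate at washout is denoted by
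\[
m:=k_1r(S^*,0)\,.
\]

\section{Well-Posedness}\label{Sec2}

Fix $(h,S_1,S_2)\in\R_+^3$. By~\eqref{Ca}--\eqref{Cb}, the sum $\kappa_1c_1+\kappa_2c_2$ does not depend on $z$. Both concentrations are therefore described by the single function
\[
v(y):=\kappa_1\big(S_1-c_1(hy)\big)=\kappa_2\big(c_2(hy)-S_2\big)\,,\qquad y\in[0,1]\,,
\]
and \eqref{Ca}--\eqref{Cb} becomes
\begin{equation}\label{V}
-v''=h^2g(v)\,,\quad v'(0)=v(1)=0\,,\qquad g(v):=r\Big(S_1-\frac{v}{\kappa_1},S_2+\frac{v}{\kappa_2}\Big)\,.
\end{equation}
Since $g\ge0$ forces $v\ge0$, nonnegative profiles $(c_1,c_2)$ correspond exactly to solutions with $0\le v\le\kappa_1S_1$. The integral in~\eqref{Ch}--\eqref{CS2} equals $hR$, where
\[
R=R(h,S_1,S_2):=\int_0^1g\big(v(y)\big)\,\rd y\,.
\]

\begin{prop}\label{P1}
Assume~\eqref{GA}. For each $(h,S_1,S_2)\in\R_+^3$, problem~\eqref{V} has exactly one solution $v\in{\rm C}^2([0,1])$ with $0\le v\le\kappa_1S_1$. Moreover, $R\in{\rm C}^1(\R_+^3)$, and
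\begin{enumerate}
\item[(a)] $0\le R(h,S_1,S_2)\le R(0,S_1,S_2)=r(S_1,S_2)$;
\item[(b)] $R$ is nondecreasing in $S_1$ and nonincreasing in $S_2$;
\item[(c)] $R$ is nonincreasing in $h$, while $hR$ is nondecreasing in $h$.
\end{enumerate}
\end{prop}

Existence and regularity are obtained below as in~\cite{GW,NW26}. The monotonicity of $R$ in $h$ and along the lines $S_1+S_2={\rm const}$ appears in \cite[Proposition~2.1]{NW}, where it serves only the stability analysis. In the variable $v$, all of (b) and (c) comes from one comparison.

\begin{proof}
We use the following maximum principle. If $w\in{\rm C}^2([0,1])$ satisfies $w'(0)=0$, $w(1)\le0$, and $w''\ge0$ on $\{w>0\}$, then $w\le0$. Indeed, $w_+:=\max\{w,0\}$ vanishes at $y=1$, and $0\le\int_0^1w''w_+\,\rd y=-\int_0^1|w_+'|^2\,\rd y$.

{\bf (i)} Extend $r$ by zero to negative values of its first argument. Then $g$ is continuous and nonincreasing on $\R_+$ and vanishes on $[\kappa_1S_1,\infty)$. The map
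\[
v\mapsto\Big[y\mapsto h^2\int_y^1\int_0^z g\big(v(s)\big)\,\rd s\,\rd z\Big]
\]
is a continuous and compact self-map of $\{v\in{\rm C}([0,1])\,;\,0\le v\le h^2g(0)\}$. Schauder's theorem gives a fixed point, which solves~\eqref{V}. The maximum principle for $w=v-\kappa_1S_1$ shows that $v\le\kappa_1S_1$.

Let $v$ and $\tilde v$ be solutions for parameters with $h\le\tilde h$, $S_1\le\tilde S_1$, and $S_2\ge\tilde S_2$. On $\{v>\tilde v\}$, the monotonicity of $r$ gives $(v-\tilde v)''=\tilde h^2\tilde g(\tilde v)-h^2g(v)\ge0$. Hence
\begin{equation}\label{comp}
v\le\tilde v\,.
\end{equation}
In particular, the solution is unique.

{\bf (ii)} Part (a) holds because $0\le g(v)\le g(0)$, with $v\equiv0$ for $h=0$. This also gives (b) for $h=0$. Integrating~\eqref{V}, once as it stands and once after multiplication by $v'$, we get
\[
h^2R=-v'(1)\,,\qquad (hR)^2=2\int_0^{v(0)}g(s)\,\rd s\,.
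\]
Since $v(1)=\tilde v(1)$, inequality~\eqref{comp} yields $-v'(1)\le-\tilde v'(1)$. With $\tilde h=h>0$, the first identity now proves (b). If only $h$ is increased, then $g$ is unchanged and $v$ does not decrease. Thus $R=\int_0^1g(v)\,\rd y$ does not increase and, by the second identity, $hR$ does not decrease. This is (c).

{\bf (iii)} The bound $|v''|\le h^2g(0)$, the Arzel\`a--Ascoli theorem, and uniqueness show that $v$ depends continuously on $(h,S_1,S_2)$, first in ${\rm C}^1([0,1])$ and then, by~\eqref{V}, in ${\rm C}^2([0,1])$. Now use a ${\rm C}^1$-extension of $r$ to $\R^2$ in place of the extension by zero. The linearization of~\eqref{V} at a solution is the operator
\[
\{\phi\in{\rm C}^2([0,1])\,;\,\phi'(0)=\phi(1)=0\}\to{\rm C}([0,1])\,,\qquad\phi\mapsto-\phi''-h^2g'(v)\phi\,.
\]
As $g'(v)\le0$, it is injective by the maximum principle, hence bijective by the Fredholm alternative. By the implicit function theorem, $v$ and $R$ are continuously differentiable in $(h,S_1,S_2)$.
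\end{proof}

Consequently, \eqref{C} is an ordinary differential equation for $(h,S_1,S_2,Q)$ with a ${\rm C}^1$ vector field on $\R_+^4$. Each component of the field is nonnegative where the corresponding variable vanishes, so $\R_+^4$ is forward invariant. For $W:=\beta h+k_1S_1+Q$ we have
\[
W'=k_1D(S^*-S_1)-b\beta h-k_2Q\le k_1DS^*-\min\{D,b,k_2\}\,W\,,
\]
and adding~\eqref{CS1} and~\eqref{CS2} gives
\begin{equation}\label{sum}
(S_1+S_2)'=D(S^*-S_1-S_2)\,.
\end{equation}
Hence all solutions are global and bounded, and there is $M>S^*$ such that every solution eventually stays in $\mathcal K:=[0,M]^4$.

\section{The Persistence Equilibrium}\label{Sec3}

By~\eqref{sum}, the plane $\{S_1+S_2=S^*\}$ is invariant and contains all equilibria and all $\omega$-limit sets. On this plane we write $S:=S_1\in[0,S^*]$ and
\begin{gather*}
{\rm r}(S):=r(S,S^*-S)\,,\qquad{\rm R}(h,S):=R(h,S,S^*-S)\,,\\
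\Delta(S):=\alpha+k_2-k_1{\rm r}(S)\,.
\end{gather*}
Then ${\rm r}'>0$ on $(0,S^*)$, the function ${\rm R}$ is nondecreasing in $S$, and~\eqref{C} reduces to
\begin{equation}\label{RED}
\begin{aligned}
h'&=\big(k_1{\rm R}(h,S)-b-d(h)\big)h+\tfrac{\alpha}{\beta}Q\,,\\
S'&=D(S^*-S)-{\rm r}(S)Q-\beta h{\rm R}(h,S)\,,\\
Q'&=\beta d(h)h-\Delta(S)Q\,.
\end{aligned}
\end{equation}
As in~\cite{NW} we assume that
\begin{subequations}\label{ZZ}
\begin{equation}\label{Z1}
m\le k_2\,,
\end{equation}
so that $\Delta\ge\alpha$ on $[0,S^*]$. The threshold condition is
\begin{equation}\label{Z2}
(m-b)(\alpha+k_2-m)>(k_2-m)\,d(0)\,.
\end{equation}
\end{subequations}

\begin{thm}\label{TE}
Assume~\eqref{GA} and~\eqref{Z1}. Then~\eqref{C} has a persistence equilibrium if and only if~\eqref{Z2} holds. In this case it is unique and satisfies
\begin{gather*}
(h_\star,S_{\star,1},S_{\star,2},Q_\star)\in(0,\infty)\times(0,S^*)^2\times(0,\infty)\,,\\
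(c_{\star,1},c_{\star,2})\in{\rm C}^2([0,h_\star],\R_+^2)\,.
\end{gather*}
\end{thm}

This contains \cite[Theorem~4.1]{NW}. There, $\kappa_2>\kappa_1$ and~\eqref{Z1} are assumed, and the factor $m-b$ in~\eqref{Z2} is replaced by the smaller number $k_1r\big(S^*,(1-\kappa_1/\kappa_2)S^*\big)-b$. Condition~\eqref{Z2} itself is the first criterion for the instability of washout in \cite[Theorem~3.1]{NW}.

\begin{proof}
At an equilibrium of~\eqref{RED} we have $Q=\beta d(h)h/\Delta(S)$. If $h=0$, then $Q=0$ and $S=S^*$, which is washout. If $h>0$, the other two equations are equivalent to
\begin{align}
E(h,S)&:=DS+\beta h{\rm R}(h,S)+\frac{\beta\,{\rm r}(S)}{\Delta(S)}\,d(h)h=DS^*\,,\label{E}\\
F(h,S)&:=k_1{\rm R}(h,S)-b-\Big(1-\frac{\alpha}{\Delta(S)}\Big)d(h)=0\,.\label{F}
\end{align}
Both functions are continuous on $\R_+\times[0,S^*]$. Since $\Delta$ is strictly decreasing and $\Delta\ge\alpha$, Proposition~\ref{P1} shows term by term that
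\begin{itemize}
\item $E$ is strictly increasing in $S$ and, for $S>0$, strictly increasing in $h$;
\item $F$ is nonincreasing in $h$ and, for $h>0$, strictly increasing in $S$.
\end{itemize}
As $E(h,0)=0$ and $E(h,S^*)\ge DS^*$, equation~\eqref{E} has a unique solution $S(h)\in(0,S^*]$ for each $h\ge0$. The function $h\mapsto S(h)$ is strictly decreasing with $S(0)=S^*$. It is continuous, being bounded with closed graph. Therefore
\[
\varphi(h):=F\big(h,S(h)\big)
\]
is continuous and strictly decreasing on $\R_+$, and persistence equilibria correspond to its positive zeros.

By~\eqref{E}, we have $\beta\,{\rm r}(S(h))\,d(h)h\le(\alpha+k_2)DS^*$, so ${\rm r}(S(h))\to0$ as $h\to\infty$. Thus $\varphi(h)\le k_1{\rm r}(S(h))-b<0$ for large $h$. It follows that $\varphi$ has a positive zero $h_\star$, necessarily unique, if and only if
\[
0<\varphi(0)=m-b-\frac{k_2-m}{\alpha+k_2-m}\,d(0)\,.
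\]
This is~\eqref{Z2}. Finally, $h_\star>0$ gives $S(h_\star)\in(0,S^*)$ and $Q_\star>0$, and Proposition~\ref{P1} provides the unique profiles $(c_{\star,1},c_{\star,2})$.
\end{proof}

\section{Local Stability of the Persistence Equilibrium}\label{Sec4}

We write~\eqref{RED} as $X'=f(X)$ in the variables $X=(\beta h,k_1S,Q)$ and set
\begin{gather*}
u:=k_1\partial_h(h{\rm R})\,,\qquad p:=\beta h\,\partial_S{\rm R}\,,\qquad q:={\rm r}'(S)Q\,,\\
\rho:=k_1{\rm r}(S)\,,\qquad\delta:=d(h)+d'(h)h\,.
\end{gather*}
At any state, the Jacobian of $f$ is
\begin{equation}\label{J}
J=\begin{pmatrix}-a&p&\alpha\\-u&-\sigma&-\rho\\ \delta&q&-\Delta\end{pmatrix}\,,\qquad
\begin{aligned}
a&:=b+\delta-u\,,\\
\sigma&:=D+p+q\,,\\
\Delta&\phantom{:}=\alpha+k_2-\rho\,.
\end{aligned}
\end{equation}
Proposition~\ref{P1}, \eqref{GA}, and~\eqref{Z1} give
\begin{equation}\label{signs}
p,q\ge0\,,\qquad\delta\ge d(h)\ge0\,,\qquad0\le u\le k_1{\rm R}\le\rho\le m\,,\qquad\Delta\ge\alpha\,.
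\end{equation}

\begin{thm}\label{TL}
Assume~\eqref{GA}, \eqref{ZZ}, and
\begin{equation}\label{loc}
m\le4\alpha\qquad\text{or}\qquad3m\le\alpha+b+k_2\,.
\end{equation}
Then the persistence equilibrium of~\eqref{C} is locally asymptotically stable.
\end{thm}

This contains \cite[Theorem~5.1]{NW}, which requires $m\le2\alpha$.

\begin{proof}
In the coordinates $(X,S_1+S_2-S^*)$, the linearization of~\eqref{C} at the equilibrium is block triangular with diagonal blocks $J$ and $-D$, by~\eqref{sum}. It therefore suffices to show that the eigenvalues of $J$ have negative real parts there.

At the equilibrium, $q$, $\rho$, and $\delta$ are positive. From~\eqref{F} and~\eqref{signs} we get
\[
a\ge\delta+b-k_1{\rm R}=\delta-\Big(1-\frac{\alpha}{\Delta}\Big)d(h_\star)\ge\frac{\alpha\delta}{\Delta}>0\,,
\]
so $\gamma:=a\Delta-\alpha\delta\ge0$. We claim that $\tau:=a+\Delta$ satisfies
\begin{equation}\label{key}
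\tau^2\ge\rho\delta\,.
\end{equation}
In the first case of~\eqref{loc}, this follows from $\tau^2\ge4a\Delta\ge4\alpha\delta$. In the second case, it follows from $\tau=\delta+\alpha+b+k_2-u-\rho\ge\delta+m$.

Expanding the determinant gives
\begin{align*}
\det(\lambda-J)&=(\lambda+\sigma)(\lambda^2+\tau\lambda+\gamma)+pu(\lambda+\Delta)+q\rho(\lambda+a)+p\rho\delta+qu\alpha\\
&=\lambda^3+A_2\lambda^2+A_1\lambda+A_0
\end{align*}
with the positive coefficients
\begin{gather*}
A_2=\sigma+\tau\,,\qquad A_1=\sigma\tau+\gamma+pu+q\rho\,,\\
A_0=\sigma\gamma+p(\rho\delta+u\Delta)+q(\rho a+u\alpha)\,.
\end{gather*}
Using first $A_1>\gamma$, then $\sigma\ge p$, and finally~\eqref{key}, $\tau\ge\Delta$, and $\rho\Delta\ge u\alpha$, we obtain
\[
A_2A_1>\sigma\gamma+\tau A_1\ge\sigma\gamma+p(\tau^2+u\tau)+q(\rho a+\rho\Delta)\ge A_0\,.
\]
By the Routh--Hurwitz criterion, a monic cubic with positive coefficients and $A_2A_1>A_0$ has all its roots in the open left half-plane.
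\end{proof}

\section{Uniform Persistence}\label{Sec5}

Near washout, a weighted total biomass grows exponentially. We show that it satisfies a logistic inequality for all large times once it is corrected for the product present in the bulk.

\begin{thm}\label{TP}
Assume~\eqref{GA} and~\eqref{ZZ}. There is $\varepsilon_0>0$ such that every solution of~\eqref{C} with $(h^0,Q^0)\ne(0,0)$ satisfies
\[
\liminf_{t\to\infty}\,\min\{h(t),S_1(t),S_2(t),Q(t)\}\ge\varepsilon_0\,.
\]
\end{thm}

This contains \cite[Theorem~6.1]{NW}. Weighted sums of $h$ and $Q$ are also used in~\cite{NW,NW26}. The correction is in the spirit of average Lyapunov functions~\cite{Hu84}.

\begin{proof}
All constants below are positive and independent of the solution. Only the time from which the estimates hold depends on it.

{\bf (i)} Since $F(0,S^*)>0$, we can fix $\eta$ with
\[
0<\eta<\frac{\alpha}{\Delta(S^*)}\le1\,,\qquad m-b-(1-\eta)d(0)>0\,.
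\]
The function $L:=\beta h+\eta Q$ satisfies
\[
L'=\big[k_1R-b-(1-\eta)d(h)\big]\beta h+\Big[\frac{\alpha}{\eta}-\alpha-k_2+k_1r(S_1,S_2)\Big]\eta Q\,.
\]
Both brackets are bounded along the solution, so $L$ remains positive. They are Lipschitz continuous functions of $(h,S_1,S_2)\in[0,M]^3$, and at $(0,S^*,0)$ both exceed some $\nu>0$ by the choice of $\eta$. Moreover, $h\le L/\beta$, and $|S_1-S^*|\le S_2+o(1)$ as $t\to\infty$ by~\eqref{sum}. Together with~\eqref{CS2}, this yields a constant $C$ such that
\[
L'\ge(\nu-CL-CS_2)L\,,\qquad S_2'\le CL-DS_2
\]
for large $t$. For $N:=Le^{-CS_2/D}$ the terms containing $S_2$ cancel, and
\[
\frac{N'}{N}\ge\nu-\Big(C+\frac{C^2}{D}\Big)L\ge\nu-C_1N\,,\qquad C_1:=\Big(C+\frac{C^2}{D}\Big)e^{CM/D}\,.
\]
Comparison with the logistic equation gives $\liminf L\ge\liminf N\ge\nu/C_1$.

{\bf (ii)} We have $Q\ge L-\beta h$, and $R\le r(S_1,S_2)\le S_1\max_{[0,M]^2}\partial_1r$ on $\mathcal K$. Hence there is a constant $C_2$ such that, for large $t$,
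\begin{align*}
\beta h'&\ge\alpha L-C_2h\,,& Q'&\ge\beta d(h)h-C_2Q\,,\\
S_1'&\ge DS^*-C_2S_1\,,& S_2'&\ge r(S_1,M)Q-DS_2\,.
\end{align*}
Starting from the bound on $L$, these inequalities give positive lower bounds, independent of the solution, for the lower limits of $h$, $Q$, $S_1$, and $S_2$ in turn.
\end{proof}

\section{Global Stability of the Persistence Equilibrium}\label{Sec6}

It remains to pass from local to global stability.

\begin{thm}\label{TG}
Assume~\eqref{GA}, \eqref{ZZ}, and
\begin{equation}\label{glob}
m<b+D\,,\qquad4m<\alpha+b+k_2\,.
\end{equation}
Then the persistence equilibrium is locally asymptotically stable, and every solution of~\eqref{C} with $(h^0,Q^0)\ne(0,0)$ converges to it.
\end{thm}

This contains \cite[Theorem~7.1]{NW}, where $m\le2\alpha$ is needed in addition to~\eqref{glob}.\\

For the rest of the section we impose the assumptions of Theorem~\ref{TG}. Extend $f$ to a ${\rm C}^1$ vector field on $\R^3$, with local flow $\Phi_t$. By Sections~\ref{Sec2} and~\ref{Sec5}, the convex set
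\[
\Omega:=\big\{(\beta h,k_1S,Q)\,;\,h,Q\ge0\,,\ (h,Q)\ne(0,0)\,,\ 0\le S\le S^*\big\}
\]
is forward invariant, and each of its points has a nonempty compact $\omega$-limit set contained in $\Omega$. By Theorem~\ref{TE}, it contains exactly one equilibrium $X_\star$. We denote the Euclidean norm by $|\cdot|$.

The first lemma says that the flow contracts areas. It is the estimate on the second compound matrix~\cite{Mu90} found in \cite[Section~7]{NW}, expressed through the cross product.

\begin{lem}\label{L1}
There is $\theta>0$ such that, for $X\in\Omega$, $t\ge0$, and $\xi,\zeta\in\R^3$,
\[
\big|\partial\Phi_t(X)\xi\times\partial\Phi_t(X)\zeta\big|\le\sqrt3\,e^{-\theta t}\,|\xi|\,|\zeta|\,.
\]
\end{lem}

\begin{proof}
By the identity $J\xi\times\zeta+\xi\times J\zeta=(\tr J-J^\top)(\xi\times\zeta)$, the cross product $w(t)$ in the statement solves $w'=(\tr J-J^\top)w$, with $J$ evaluated at $\Phi_t(X)$. The right derivative of $\|w\|_1:=|w_1|+|w_2|+|w_3|$ is thus at most $\sum_i\mu_i|w_i|$, where $\mu_i:=\tr J-J_{ii}+\sum_{j\ne i}|J_{ij}|$. From~\eqref{J} and~\eqref{signs} we read off
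\begin{align*}
\mu_1&=-\sigma-\Delta+p+\alpha\le-D\,,\\
\mu_2&=-a-\Delta+u+\rho\le4m-\alpha-b-k_2\,,\\
\mu_3&=-a-\sigma+\delta+q\le m-b-D\,.
\end{align*}
The right-hand sides are negative constants by~\eqref{glob}. Since $|w|\le\|w\|_1\le\sqrt3\,|w|$, the claim follows.
\end{proof}

Away from equilibria, contraction of areas means contraction transversal to the flow. Using this to show that the basin of an equilibrium has no boundary is the idea we take from~\cite{Borg,HO62}. See~\cite{An26} for a recent and much more general Bendixson criterion.

\begin{lem}\label{L2}
Let $\Lambda\subset\Omega$ be nonempty, compact, and forward invariant, with $X_\star\notin\Lambda$. Then there are $T,\varepsilon>0$ such that
\[
\dist\big(\Phi_T(X),\Lambda\big)\le\tfrac12\dist(X,\Lambda)
\]
for all $X\in\Omega$ with $\dist(X,\Lambda)<\varepsilon$.
\end{lem}

\begin{proof}
Since $f$ has no zero in $\Lambda$, we can fix $T>0$ with
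\[
\sqrt3\,e^{-\theta T}\max_\Lambda|f|\le\tfrac14\min_\Lambda|f|\,.
\]
Given $X$, let $Y\in\Lambda$ be a nearest point and put $\xi:=X-Y$. Decompose
\[
\partial\Phi_T(Y)\xi=s\,f\big(\Phi_T(Y)\big)+\zeta\,,\qquad s\in\R\,,\quad\zeta\perp f\big(\Phi_T(Y)\big)\,.
\]
As $f(\Phi_T(Y))=\partial\Phi_T(Y)f(Y)$, Lemma~\ref{L1} gives
\[
|\zeta|\,\big|f\big(\Phi_T(Y)\big)\big|=\big|\partial\Phi_T(Y)\xi\times\partial\Phi_T(Y)f(Y)\big|\le\sqrt3\,e^{-\theta T}\,|\xi|\,|f(Y)|\,,
\]
so $|\zeta|\le|\xi|/4$. As $\xi\to0$, we have $s=O(|\xi|)$ and
\begin{align*}
\Phi_T(X)&=\Phi_T(Y)+s\,f\big(\Phi_T(Y)\big)+\zeta+o(|\xi|)\,,\\
\Phi_{T+s}(Y)&=\Phi_T(Y)+s\,f\big(\Phi_T(Y)\big)+o(|\xi|)\,.
\end{align*}
These estimates are uniform in $Y\in\Lambda$, because $\Phi$ is ${\rm C}^1$ and $\Lambda$ is compact. For small $|\xi|$ we therefore have $T+s>0$, hence $\Phi_{T+s}(Y)\in\Lambda$, and $|\Phi_T(X)-\Phi_{T+s}(Y)|\le|\xi|/2$.
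\end{proof}

\begin{proof}[Proof of Theorem~\ref{TG}]
Condition~\eqref{glob} implies the second alternative in~\eqref{loc}, so local asymptotic stability holds by Theorem~\ref{TL}. In particular, the basin
\[
\mathcal B:=\{X\in\Omega\,;\,\Phi_t(X)\to X_\star\ \text{as }t\to\infty\}
\]
is nonempty and open in $\Omega$.

Let $X\in\Omega\setminus\mathcal B$. Its $\omega$-limit set $\Lambda$ does not contain $X_\star$, for otherwise the orbit would enter $\mathcal B$. Take $T$ and $\varepsilon$ from Lemma~\ref{L2}, and choose $t\ge0$ with $\dist(\Phi_t(X),\Lambda)<\varepsilon$. The same inequality holds for all $Z\in\Omega$ near $X$. Iterating Lemma~\ref{L2} gives $\dist(\Phi_{t+nT}(Z),\Lambda)\to0$ as $n\to\infty$, so $Z\notin\mathcal B$. Thus $\Omega\setminus\mathcal B$ is open in $\Omega$ as well. Since $\Omega$ is connected, $\mathcal B=\Omega$.

Finally, consider any solution of~\eqref{C} with $(h^0,Q^0)\ne(0,0)$. Its $\omega$-limit set is nonempty, closed, and invariant. By~\eqref{sum} and Theorem~\ref{TP}, this set lies in the plane $\{S_1+S_2=S^*\}$ and corresponds to a subset of $\Omega=\mathcal B$. It therefore contains the persistence equilibrium. So the solution comes arbitrarily close to this equilibrium, and by Theorem~\ref{TL} it converges to it.
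\end{proof}

\end{document}
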